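\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\var}{var}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp threshold for pathology]{A sharp threshold for pathology in de~Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ransford has constructed a de Branges--Rovnyak space with bounded monomials in which some function is not in the closed linear span of its Taylor partial sums. We determine how fast the norms of the monomials can converge in such a space. For a modulus of continuity $\omega$, the rate $\omega(1/n)^2$ is attainable if and only if $\int_0^1 dt/(\sqrt t\,\omega(t))<\infty$. When the integral diverges, one summability method converges in all the spaces with this rate. In particular, the rate $(\log n)^\sigma/n$ is attainable if and only if $\sigma>2$.
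\end{abstract}

\keywords{De Branges--Rovnyak spaces, Taylor series, Summability methods, Modulus of continuity}

\maketitle

\section{Introduction}\label{S:Intro}

Let $X$ be a Banach space of holomorphic functions on the unit disk $\DD$ in which the polynomials are dense. Given $f(z)=\sum_{k\ge0}\hat f(k)z^k$, put $s_n(f):=\sum_{k\le n}\hat f(k)z^k$. One may hope to recover each $f\in X$ from these partial sums in one of the following senses, listed from strongest to weakest.
\begin{enumerate}[(I)]
\item\label{i:1} For every $f\in X$, the sums $s_n(f)$ converge to $f$ in norm.
\item\label{i:2} The space \emph{admits a convergent summability method}: there is a matrix $(a_{nk})$ such that, for every $f\in X$, the series $\sum_k a_{nk}s_k(f)$ converge in $X$, and their sums tend to $f$ as $n\to\infty$.
\item\label{i:3} Every $f\in X$ belongs to the closed linear span of $\{s_n(f):n\ge0\}$.
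\end{enumerate}
We call $X$ \emph{pathological} if even \ref{i:3} fails.

We are concerned with the de Branges--Rovnyak spaces $\cH(b)$, which are reviewed in \S\ref{S:deBR}. Dilations, Ces\`aro means and other particular methods can diverge in these spaces \cite{EFKMR16,GMR24,MR18}. The question from \cite{MR18} whether \ref{i:2} always holds was recently settled by Ransford, in the following strong form.

\begin{theorem}[\cite{Ra26b}]\label{T:Ransford}
There is a pathological space $\cH(b)$, with dense polynomials, such that $\sup_n\|z^n\|_{\cH(b)}<\infty$ and $b$ has real coefficients.
\end{theorem}

The norms $\|z^n\|_{\cH(b)}$ increase with $n$, so to say that they are bounded is to say that they converge. If they converge very quickly, then $\cH(b)=H^2$. We ask which rates of convergence are compatible with pathology. No rate is claimed in \cite{Ra26b}, and the example built there converges no faster than a negative power of $\log n$.

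Given an increasing function $\omega:(0,1]\to(0,\infty)$, consider the condition
\begin{equation}\label{E:rate}
\|z^m\|_{\cH(b)}^2-\|z^n\|_{\cH(b)}^2\le\omega(1/n)^2\qquad(m\ge n\ge1).
\end{equation}
Monotonicity is always meant in the weak sense. We call $\omega$ a \emph{modulus of continuity} if, in addition, $\omega(t)/t$ is decreasing. Our two main results answer the question for every modulus of continuity.

\begin{theorem}\label{T:main}
Let $\omega:(0,1]\to(0,\infty)$ be an increasing function such that
\begin{equation}\label{E:integral}
\int_0^1\frac{dt}{\sqrt t\,\omega(t)}<\infty.
\end{equation}
Then one can find a space $\cH(b)$ and $f\in\cH(b)$ such that:
\begin{itemize}
\item the polynomials form a dense subspace of $\cH(b)$;
\item $f$ is not in the closed linear span of $\{s_n(f):n\ge0\}$;
\item the norms of the monomials satisfy \eqref{E:rate};
\item the Taylor coefficients of $b$ are real.
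\end{itemize}
\end{theorem}

\begin{theorem}\label{T:converse}
Let $\omega$ be a modulus of continuity for which the integral in \eqref{E:integral} diverges. Then there is a summability method, depending only on $\omega$, that converges in every $\cH(b)$ containing the polynomials and satisfying \eqref{E:rate}. Its means are finite convex combinations of Taylor partial sums.
\end{theorem}

Theorem~\ref{T:Ransford} is the case $\omega\equiv1$ of Theorem~\ref{T:main}, whose proof does not depend on it. The two theorems together show that \ref{i:2} and \ref{i:3} have the same threshold. The assumption on $\omega(t)/t$ is used only in Theorem~\ref{T:converse}. We do not settle the case of irregular rates that satisfy neither this assumption nor \eqref{E:integral}.

Here are three consequences. The first locates the threshold on the logarithmic scale.

\begin{corollary}\label{C:log}
Let $\sigma\in\RR$. There is a pathological $\cH(b)$ with
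\[
\sup_m\|z^m\|_{\cH(b)}-\|z^n\|_{\cH(b)}=O\Bigl(\frac{(\log n)^\sigma}{n}\Bigr)\qquad(n\to\infty)
\]
if and only if $\sigma>2$.
\end{corollary}

\begin{proof}
The norms are at least $1$ and bounded, so it is immaterial whether they are squared. For $\sigma\ge2$, apply the two theorems to multiples of the modulus of continuity $\omega(t):=\sqrt t\,(\log(e^\sigma/t))^{\sigma/2}$. The case $\sigma<2$ follows from the case $\sigma=2$.
\end{proof}

The second concerns the smoothness of the function $\phi:=b/a$, where $a$ is the Pythagorean mate of $b$. This function determines $\cH(b)$.

\begin{corollary}\label{C:smooth}
Let $\omega$ be a modulus of continuity. There is a pathological $\cH(b)$ with $\phi\in H^2$ and $\|\phi(e^{i\theta}z)-\phi(z)\|_{H^2}=O(\omega(|\theta|))$ as $\theta\to0$ if and only if \eqref{E:integral} holds.
\end{corollary}

The third exhibits the threshold for \ref{i:2} in an explicit family of spaces.

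\begin{corollary}\label{C:explicit}
Let $q$ be an integer exceeding a certain absolute constant, and let $B$ be the Blaschke product with zeros $1-q^{-j}$ $(j\ge2)$. For $\sigma>0$, the space $\cH(b)$ determined by
\[
\phi(z):=B(z)\Bigl(\log\frac{e}{1-z}\Bigr)^{\sigma}
\]
admits a convergent summability method if and only if $\sigma\le1$.
\end{corollary}

Several ideas come from earlier work. Ransford \cite{Ra26b} detects pathology by an annihilating vector, which he obtains from a Jacobi matrix that is not essentially self-adjoint. The linear system in Lemma~\ref{L:lambda} plays the part of that matrix. The use of a Blaschke product with geometrically spaced zeros, together with a series of Cauchy kernels at those zeros, is taken from \cite{EFKMR16}; see also \cite[\S6]{Ra26a}. The divergence of the integral in \eqref{E:integral} is an analogue of Carleman's condition for Jacobi matrices \cite{Ak65}, and Theorem~\ref{T:converse} is proved by a cut-off argument of the kind associated with it. Carleman's condition also appears for the biorthogonal system of Larson and Wogen \cite{LW90}. There it governs the simultaneous approximation of two vectors, while a different condition governs that of one vector; see \cite{Py19}.

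After the background in \S\ref{S:deBR}, we give a criterion for pathology in \S\ref{S:reduction} and outline our use of it in \S\ref{S:strategy}. The construction is made in \S\S\ref{S:local}--\ref{S:global} and analysed in \S\S\ref{S:mainterms}--\ref{S:remainders}. The proofs of the theorems and of the last two corollaries are completed in \S\S\ref{S:proofmain}--\ref{S:corollaries}.


\section{De Branges--Rovnyak spaces}\label{S:deBR}

For $b$ in the unit ball of $H^\infty$, the space $\cH(b)$ is the Hilbert space on $\DD$ with reproducing kernel $(1-\overline{b(w)}b(z))/(1-\overline wz)$. It contains the polynomials exactly when $b$ is not an extreme point of the ball, and they are then dense \cite[Chapters~IV and~V]{Sa94}. In this case $b$ has a \emph{Pythagorean mate}, the outer function $a$ with $a(0)>0$ and $|a|^2+|b|^2=1$ a.e.\ on the unit circle $\TT$. We put $\phi:=b/a$. By \cite[Theorem~1]{Sa86}, the monomials are bounded in $\cH(b)$ if and only if $\phi\in H^2$.

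Every $\phi\in H^2$ arises in this way: take $a$ outer with $a(0)>0$ and $|a|^2=1/(1+|\phi|^2)$, and set $b:=a\phi$. If $\phi$ has real coefficients, then $|a|$ is symmetric about the real axis, so $a$ and $b$ have real coefficients too.

We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\TT)$. For $\phi,h\in H^2$, set
\[
(T_{\overline\phi}h)(z):=\sum_{m\ge0}\Bigl(\sum_{k\ge0}\overline{\hat\phi(k)}\,\hat h(m+k)\Bigr)z^m\qquad(z\in\DD).
\]
The coefficients here are the Fourier coefficients of $\overline\phi h\in L^1(\TT)$ of non-negative index.

\begin{theorem}[{\cite[Theorem~3.1]{Ra26a}}]\label{T:formula}
Suppose that $\phi\in H^2$. Then $\cH(b)$ consists of those $h\in H^2$ for which $T_{\overline\phi}h\in H^2$, and
\[
\|h\|_{\cH(b)}^2=\|h\|_2^2+\|T_{\overline\phi}h\|_2^2.
\]
\end{theorem}

In particular $\|z^n\|_{\cH(b)}^2=1+\sum_{k\le n}|\hat\phi(k)|^2$, so \eqref{E:rate} is equivalent to
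\begin{equation}\label{E:rate2}
\sum_{k>n}|\hat\phi(k)|^2\le\omega(1/n)^2\qquad(n\ge1).
\end{equation}
We shall also use the following immediate consequences.
\begin{itemize}
\item $\|h\|_{\cH(b)}\le\|h\|_2+\|\phi h\|_2$ for $h\in H^2$ with $\phi h\in L^2(\TT)$.
\item The kernel $k_w(z):=1/(1-\overline wz)$ satisfies $T_{\overline\phi}k_w=\overline{\phi(w)}k_w$.
\item Multiplying $\phi$ by a positive constant leaves the space unchanged, up to an equivalent norm.
\item If $\phi$ has real coefficients, then $h\mapsto h^\#$ is an isometry of $\cH(b)$, where $h^\#(z):=\overline{h(\overline z)}$.
\end{itemize}


\section{Reduction to a problem about coefficients}\label{S:reduction}

Let $\phi\in H^2$. For $g\in H^2+\phi H^2$, define
\[
\|g\|_*:=\inf\{\|u\|_2+\|v\|_2: g=u+\phi v,\ u,v\in H^2\}.
\]

\begin{lemma}\label{L:functional}
For each $g\in H^2+\phi H^2$, there is a unique continuous linear functional $\Lambda_g$ on $\cH(b)$ with $\Lambda_g(z^n)=\overline{\hat g(n)}$ for all $n$. It satisfies $\|\Lambda_g\|\le\|g\|_*$ and $\Lambda_g(k_w)=\overline{g(w)}$. If $g\in H^2$, then $\Lambda_g(h)=\langle h,g\rangle$.
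\end{lemma}

\begin{proof}
If $g=u+\phi v$, then $h\mapsto\langle h,u\rangle+\langle T_{\overline\phi}h,v\rangle$ has norm at most $\|u\|_2+\|v\|_2$ and takes the required values on monomials. It is unique because polynomials are dense. Finally, the Taylor series of $k_w$ converges in $\cH(b)$, since the monomials are bounded.
\end{proof}

The next lemma is our criterion for pathology.

\begin{lemma}\label{L:criterion}
Let $f=f_0+f_1$ and $g=g_0+g_1$, where all these functions are holomorphic on $\DD$, and let $N_1<N_2<\cdots$ be positive integers. Suppose that:
\begin{enumerate}[\normalfont(i)]
\item $\hat f(n)\hat g(n)=0$ for all $n\ge0$;
\item $f_0\in\cH(b)$ and $g_0\in H^2+\phi H^2$, and the sums $\sum_{n\le N_m}\hat f_0(n)\overline{\hat g_0(n)}$ tend to a limit other than $\Lambda_{g_0}(f_0)$;
\item $\sup_m\|s_{N_m}(f_1)\|_{\cH(b)}<\infty$;
\item $\sum_m\|s_{N_{m+1}}(g_1)-s_{N_m}(g_1)\|_*<\infty$.
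\end{enumerate}
Then $f\in\cH(b)$, and $f$ is not in the closed linear span of $\{s_n(f):n\ge0\}$.
\end{lemma}

\begin{proof}
Taylor coefficients are continuous functionals on $\cH(b)$. So (iii) and weak compactness show that $f_1\in\cH(b)$ and that $s_{N_m}(f_1)\to f_1$ weakly. By (iv), the functionals associated with $s_{N_m}(g_1)$ converge in norm, say to $\Lambda'$. Put $\Lambda:=\Lambda_{g_0}+\Lambda'$. Then $\Lambda(z^n)=\overline{\hat g(n)}$ for all $n$, so $\Lambda(s_n(f))=0$ by (i). On the other hand, using (i) again,
\begin{align*}
\Lambda(f)&=\Lambda_{g_0}(f_0)+\lim_m\sum_{n\le N_m}\Bigl(\hat f_1(n)\overline{\hat g_0(n)}+\hat f(n)\overline{\hat g_1(n)}\Bigr)\\
&=\Lambda_{g_0}(f_0)-\lim_m\sum_{n\le N_m}\hat f_0(n)\overline{\hat g_0(n)},
\end{align*}
and this is non-zero by (ii).
\end{proof}


\section{Strategy for the proof of Theorem~\ref{T:main}}\label{S:strategy}

This section is only a guide to what follows.

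We first construct a symbol $\Phi$ with a single singularity, at $1$, and functions $F$ and $G$ such that $\Lambda_G(F)=1$ although each product $\hat F(n)\overline{\hat G(n)}$ is purely imaginary. This already rules out a summability method, and it is where \eqref{E:integral} is needed. However, the spectra of $F$ and $G$ are not disjoint.

To separate them, we rotate $F$ and $G$ by a point $\zeta\in\TT$ of infinite order and take real parts of coefficients. This gives $f_0$ and $g_0$, whose $n$-th coefficients are multiples of $\cos t_n$ and $\sin t_n$ for certain angles $t_n$. We then replace the cosine and sine by two functions with disjoint supports and with the same first harmonics.

The $k$-th harmonic of either function produces a singularity at $\overline\zeta^{\,k}$. The two functions are chosen so that they share no harmonic other than $k=\pm1$. Consequently the remainders $f_1$ and $g_1$ are concentrated near different points of $\TT$. We finish by adding to the symbol a term $\psi$ that is large where $g_1$ is concentrated and of moderate size where $f_1$ is. This can be done without worsening the rate \eqref{E:rate2}.


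\section{Construction of $\Phi,F,G$}\label{S:local}

\subsection{Notation}
Let $q\ge32$ be an integer, to be fixed in Lemma~\ref{L:lambda}. Let $(\rho_j)_{j\ge1}$ be a positive sequence such that
\begin{equation}\label{E:rho}
\frac12\le\frac{\rho_{j+1}}{\rho_j}\le2\quad(j\ge1)
\qquad\text{and}\qquad
\sum_{j\ge1}\frac1{\rho_j}<\infty.
\end{equation}
The constants implied by $\lesssim$ and $\asymp$ may depend on $q$ and on the sequence $\rho$, but never on an index or on $z$. For $j\ge1$, put
\[
r_j:=1-q^{-j},\qquad I_j:=\ZZ\cap[q^j,q^{j+1}),\qquad
\alpha_j:=(\rho_jq^j)^{-1/2},\qquad \beta_j:=\rho_j\alpha_j.
\]
With $\kappa:=\sqrt{2/q}\le1/4$, the ratios $\alpha_{j+1}/\alpha_j$ and $\beta_{j+1}/\beta_j$ lie in $[(2q)^{-1/2},\kappa]$. Thus $\alpha_j,\beta_j$ decrease geometrically and $q^j\alpha_j,q^j\beta_j$ increase geometrically.

For $z\in\overline\DD\setminus\{1\}$, let $j(z)$ be the least $j\ge1$ with $|1-z|\ge q^{-j}$, so that $|1-z|\asymp q^{-j(z)}$. Put
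\[
\varrho(z):=\rho_{j(z)}\qquad\text{and}\qquad M(z):=\bigl(\varrho(z)|1-z|\bigr)^{-1/2}.
\]
On each circle $|z|=r\le1$, the set where $j(z)=j$ has angular measure $O(q^{-j})$. Hence
\begin{equation}\label{E:M}
\sup_{0<r\le1}\int_0^{2\pi}M(re^{it})^2\,dt\lesssim\sum_j\frac1{\rho_j}<\infty.
\end{equation}
We shall often use the inequality
\begin{equation}\label{E:kernel}
|1-rz|\ge\max\{1-r,\ |1-z|/2\}\qquad(0\le r\le1,\ |z|\le1).
\end{equation}
For a sequence $x$, let $\var_m(x)$ be the maximum of $|x|$ on $I_m$ plus the total variation of $x$ on $I_m$. This quantity is submultiplicative, and summation by parts gives
\begin{equation}\label{E:Abel}
\Bigl|\sum_{n\in I_m}x(n)z^n\Bigr|\lesssim\var_m(x)\min\Bigl\{q^m,\frac1{|1-z|}\Bigr\}\qquad(|z|\le1).
\end{equation}

\subsection{The function $\Phi$}
Set
\[
p_j(z):=\frac{1-r_j}{1-r_jz}\qquad\text{and}\qquad B(z):=\prod_{j\ge2}\frac{r_j-z}{1-r_jz}.
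\]
The following lemma uses only the first condition in \eqref{E:rho}.

\begin{lemma}\label{L:Phi}
There is a function $R$ with real coefficients, holomorphic on $\DD$ and continuous on $\overline\DD\setminus\{1\}$, such that
\begin{equation}\label{E:R}
|R(z)|\asymp\varrho(z)\quad\text{and}\quad|R'(z)|\lesssim\frac{\varrho(z)}{|1-z|}\qquad(z\in\DD).
\end{equation}
For any such $R$, the function $\Phi:=BR$ satisfies
\begin{equation}\label{E:Phitail}
\sum_{n\ge q^j}|\hat\Phi(n)|^2\lesssim\rho_j^2q^{-j}\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $J:=j(z)$. By \eqref{E:kernel}, we have $|1-p_j(z)|\lesssim q^{j-J}$ for $j\le J$ and $|p_j(z)|\lesssim q^{J-j}$ for $j>J$. Also
\begin{equation}\label{E:derivative}
\sum_{j\ge1}\frac{q^{-j}}{|1-r_jz|^2}\lesssim\sum_{j\le J}q^j+\sum_{j>J}q^{2J-j}\lesssim\frac1{|1-z|}.
\end{equation}
Take $R:=\rho_1\exp\bigl(\sum_{j\ge2}\log(\rho_j/\rho_{j-1})\,p_j\bigr)$. The estimates for $p_j$ show that $\log R(z)-\log\rho_J$ is bounded, and \eqref{E:derivative} bounds $R'/R$. This gives \eqref{E:R}.

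The inequality \eqref{E:derivative} also bounds $B'$, so $|\Phi'(z)|\lesssim\varrho(z)/|1-z|$. On the circle $|z|=r_j$ we have $j(z)\le j$, and therefore
\[
\sum_{n\ge1}n^2|\hat\Phi(n)|^2r_j^{2n-2}=\frac1{2\pi}\int_0^{2\pi}|\Phi'(r_je^{it})|^2\,dt\lesssim\sum_{l\le j}\rho_l^2q^l\lesssim\rho_j^2q^j.
\]
As $r_j^n\gtrsim1$ for $n\in I_j$, we get $\sum_{n\in I_j}|\hat\Phi(n)|^2\lesssim\rho_j^2q^{-j}$. These bounds decrease geometrically, and \eqref{E:Phitail} follows.
\end{proof}

\subsection{The function $F$}
Let $c_j:=\alpha_j$ for even $j$, and $c_j:=i\alpha_j$ for odd $j$. Define
\[
F:=\sum_{j\ge1}c_jk_{r_j},\qquad\text{so that}\qquad\hat F(n)=\sum_{j\ge1}e_j(n),\quad\text{where }e_j(n):=c_jr_j^n.
\]
Every $\hat F(n)$ lies in the open first quadrant. By \eqref{E:kernel},
\begin{equation}\label{E:Fbound}
\sum_{j\ge1}|c_jk_{r_j}(z)|\lesssim\sum_{j\ge1}\alpha_j\min\{q^j,q^{j(z)}\}\lesssim M(z).
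\end{equation}

Let $n\in I_m$. If $l=m-d$ with $d\ge1$, then
\begin{equation}\label{E:el}
|e_l(n)|\le(2q)^{(d+1)/2}e^{-q^d}\alpha_{m+1}\le\kappa^d\alpha_{m+1},
\end{equation}
because $\sqrt{2q}\,q^d\le q^{2d}\le e^{q^d}$. Summing geometric series, we obtain
\begin{equation}\label{E:sums}
\begin{gathered}
\sum_{l\le j}|e_l(n)|\le2\kappa^{m-j}\alpha_{m+1}\quad(j<m),\qquad
\sum_{l>j}|e_l(n)|\le2\kappa^{j-m}\alpha_{m+1}\quad(j\ge m),\\
\sum_{l\ge1}|e_l(n)|\le2\alpha_m.
\end{gathered}
\end{equation}
Further, $|\hat F(n)|\ge|e_m(n)|\gtrsim\alpha_m$ and $|\hat F(n+1)-\hat F(n)|\le\sum_lq^{-l}|e_l(n)|$. Using the first inequality of \eqref{E:el} for the terms with $l<m$, we conclude that
\begin{equation}\label{E:Fhat}
|\hat F(n)|\asymp\alpha_m\quad\text{and}\quad|\hat F(n+1)-\hat F(n)|\lesssim\alpha_mq^{-m}\qquad(n\in I_m).
\end{equation}

\subsection{The function $G$}

\begin{lemma}\label{L:lambda}
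If $q$ exceeds a certain absolute constant, then there is a real sequence $(\lambda(n))_{n\ge0}$, vanishing for $n<q$ and with $\var_m(\lambda)\lesssim\rho_m$, such that
\[
G(z):=\sum_{n\ge0}i\lambda(n)\hat F(n)z^n
\]
satisfies $c_1\overline{G(r_1)}=1$ and $G(r_j)=0$ for all $j\ge2$.
\end{lemma}

\begin{proof}
For $j\ge1$, put $A_j:=\sum_{l\le j}e_l$ and $A_j':=\sum_{l>j}e_l$, and define
\[
U_j:=\frac{\alpha_{j+1}}{\alpha_j}\Re\bigl(e_j\overline{\hat F}\bigr),\qquad
W_j:=(-1)^{j+1}\Im\bigl(A_j\overline{A_j'}\bigr)=(-1)^{j+1}\Im\bigl(A_j\overline{\hat F}\bigr).
\]
We have $c_j\overline{G(r_j)}=-i\sum_n\lambda(n)e_j(n)\overline{\hat F(n)}$. It therefore suffices to arrange that
\begin{equation}\label{E:system}
\sum_n\lambda(n)U_j(n)=0\quad\text{and}\quad\sum_n\lambda(n)W_j(n)=(-1)^{j+1}\qquad(j\ge1).
\end{equation}
Indeed, the first equations say that each $c_j\overline{G(r_j)}$ is real, and the second then say that $\sum_{l\le j}c_l\overline{G(r_l)}=1$ for every $j$.

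We look for $\lambda$ of the form
\[
\lambda(n)=\frac{y_{m,\nu}}{q^m\alpha_m\alpha_{m+1}}\qquad\bigl(\nu q^m\le n<(\nu+1)q^m,\ m\ge1,\ \nu\in\{1,2\}\bigr),
\]
with $\lambda(n)=0$ for all other $n$. If $(y_{m,\nu})$ is bounded, then $\var_m(\lambda)\lesssim\rho_m$.

Let $n=xq^m$ with $1\le x<3$. By \eqref{E:sums},
\begin{equation}\label{E:offdiag}
|U_j(n)|,\ |W_j(n)|\le4\kappa^{|j-m|}\alpha_m\alpha_{m+1}\qquad(j\ne m).
\end{equation}
Now let $q\to\infty$. The error terms below are uniform in $m$, $x$ and $\rho$. We have $r_m^n=e^{-x}+o(1)$ and $r_{m+1}^n=1+o(1)$. So, by \eqref{E:sums}, each of $e_m(n)$, $A_m(n)$ and $\hat F(n)$ equals $c_m(e^{-x}+o(1))$, while $A_m'(n)=c_{m+1}(1+o(1))$. Since $c_m\overline{c_{m+1}}=(-1)^{m+1}i\alpha_m\alpha_{m+1}$, it follows that
\begin{equation}\label{E:diag}
U_m(n)=\alpha_m\alpha_{m+1}(e^{-2x}+o(1)),\qquad W_m(n)=\alpha_m\alpha_{m+1}(e^{-x}+o(1)).
\end{equation}

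Regard \eqref{E:system} as an equation for $y$ in the space of bounded $\RR^2$-valued sequences. By \eqref{E:offdiag} and \eqref{E:diag}, its operator differs by $o(1)$ in norm from the block-diagonal operator all of whose blocks equal
\[
\begin{pmatrix}
\int_1^2e^{-2x}\,dx&\int_2^3e^{-2x}\,dx\\[3pt]
\int_1^2e^{-x}\,dx&\int_2^3e^{-x}\,dx
\end{pmatrix}.
\]
This matrix is invertible, since the ratio of the second entry to the first is $e^{-2}$ in one row and $e^{-1}$ in the other. Hence, for large $q$, the system \eqref{E:system} has a bounded solution $y$.
\end{proof}

From now on $q$, $\lambda$ and $G$ are fixed as in this lemma.

\begin{lemma}\label{L:G}
We have $\var_m(\hat G)\lesssim\beta_m$. Moreover $G=\Phi Q$, where $Q\in H^2$ and $|Q|\lesssim M$ a.e.\ on $\TT$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{E:Fhat} and Lemma~\ref{L:lambda}. By \eqref{E:Abel},
\[
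|G(z)|\lesssim\sum_m\beta_m\min\{q^m,q^{j(z)}\}\lesssim\varrho(z)M(z).
\]
Thus $|G/R|\lesssim M$, and $G/R\in H^2$ by \eqref{E:M}. This function vanishes at the zeros of $B$, so $Q:=G/(BR)$ has the stated properties.
\end{proof}


\section{Construction of $\phi,f,g$}\label{S:global}

\subsection{The sequence $\rho$}
Let $\omega$ be as in Theorem~\ref{T:main}. As $\omega$ is increasing, \eqref{E:integral} implies that $\sum_lq^{-l/2}/\omega(q^{-l})<\infty$. Define $\rho$ by
\[
\frac1{\rho_j}:=\sum_{l\ge1}2^{-|j-l|}\Bigl(\frac{q^{-l/2}}{\omega(q^{-l})}+l^{-3/2}\Bigr).
\]
Then \eqref{E:rho} holds, and the term $l=j$ shows that
\begin{equation}\label{E:rhobounds}
\rho_j\le q^{j/2}\omega(q^{-j})\qquad\text{and}\qquad\rho_j\le j^{3/2}.
\end{equation}
Let $\Phi,F,G$ be the functions that \S\ref{S:local} associates with this sequence.

\subsection{The symbol $\phi$}
Let $\zeta:=e^{2\pi i\sqrt2}$. If $k\ge1$ and $p$ is the integer nearest to $k\sqrt2$, then $|k\sqrt2-p|=|2k^2-p^2|/(k\sqrt2+p)\ge1/(4k)$. Hence
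\begin{equation}\label{E:dioph}
|1-\zeta^k|\ge1/|k|\qquad(k\in\ZZ\setminus\{0\}).
\end{equation}
For $l\ge1$, let $E_l$ be the set of even integers $k$ with $0<|k|\le l^5$. For $|k|\ge2$, let $w_k:=|k|^{-1/2}/\log|k|$, and note that $\sum_kw_k^2<\infty$. Define
\[
\psi_l(z):=\rho_l\sum_{k\in E_l}w_k\,p_l(\zeta^kz),\qquad\psi:=\sum_{l\ge1}\psi_l,\qquad\Phi_\pm(z):=\Phi(\zeta^{\pm1}z),
\]
and finally
\[
\phi:=\Phi_++\Phi_-+\psi.
\]

\begin{lemma}\label{L:phi}
The series for $\psi$ converges absolutely in $H^2$, and $\Re\psi\ge0$. The function $\phi$ belongs to $H^2$, has real coefficients, and satisfies
\begin{equation}\label{E:phitail}
\sum_{n\ge q^j}|\hat\phi(n)|^2\lesssim\rho_j^2q^{-j}\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\hat\psi_l(n)=\rho_lq^{-l}r_l^n\sum_{k\in E_l}w_k\zeta^{kn}$. So, for $N\ge0$,
\begin{align*}
\sum_{n\ge N}|\hat\psi_l(n)|^2
&=\rho_l^2q^{-2l}\sum_{k,k'\in E_l}w_kw_{k'}\frac{(r_l^2\zeta^{k-k'})^N}{1-r_l^2\zeta^{k-k'}}\\
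&\lesssim\rho_l^2q^{-2l}r_l^{2N}(q^l+l^{15})\lesssim\rho_l^2q^{-l}r_l^{2N},
\end{align*}
where the terms with $k\ne k'$ are estimated by \eqref{E:kernel} and \eqref{E:dioph}. The case $N=0$ gives absolute convergence. The case $N=q^j$ gives
\[
\Bigl(\sum_{n\ge q^j}|\hat\psi(n)|^2\Bigr)^{1/2}\lesssim\sum_{l\ge1}\rho_lq^{-l/2}e^{-q^{j-l}}\lesssim\rho_jq^{-j/2}.
\]
Together with \eqref{E:Phitail}, this proves \eqref{E:phitail}. Each $p_l$ has positive real part, so $\Re\psi\ge0$. The coefficients of $\phi$ are real because the definition is symmetric in $\zeta$ and $\overline\zeta$.
\end{proof}

Henceforth $\cH(b)$ is the space determined by this $\phi$. To describe where $\phi$ is large, put $\Delta(k,\delta):=\{z\in\TT:|1-\zeta^kz|<\delta\}$. By \eqref{E:dioph},
\begin{equation}\label{E:separation}
|1-\zeta^{k'}z|\ge\frac1{|k-k'|}-\delta\qquad(z\in\Delta(k,\delta),\ k'\ne k).
\end{equation}
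Let $\Omega_l$ be the union of the arcs $\Delta(k,q^{-l/2})$ over $k\in E_l$, and let $\Omega_l'$ be their union over $k\in E_l\cup\{1,-1\}$. Both sets have measure $O(l^5q^{-l/2})$.

\begin{lemma}\label{L:majorant}
Almost everywhere on $\TT$, we have
\[
|\psi|\lesssim1+\sum_ll^7\,1_{\Omega_l}\qquad\text{and}\qquad|\phi|\lesssim1+\sum_ll^7\,1_{\Omega_l'}.
\]
Moreover, the function $(|\Phi_-(z)|+|\psi(z)|)M(\zeta z)$ belongs to $L^2(\TT)$.
\end{lemma}

\begin{proof}
By \eqref{E:kernel} and \eqref{E:rhobounds}, we have $|\psi_l|\lesssim l^7$ on $\TT$ and $|\psi_l|\lesssim l^7q^{-l/2}$ off $\Omega_l$. This gives the first bound. If $j(z)=l\ge2$, then $|\Phi(z)|\lesssim l^{3/2}$ and $|1-z|<q^{1-l}\le q^{-l/2}$. This gives the second.

The functions $\Phi_-(z)$ and $M(\zeta z)$ are in $L^2(\TT)$, and they are bounded away from the distinct points $\zeta$ and $\overline\zeta$ respectively. So their product is in $L^2(\TT)$. For large $l$, \eqref{E:separation} shows that $M(\zeta z)\lesssim l^3$ on $\Omega_l$. Hence $\sum_ll^7\|1_{\Omega_l}(z)M(\zeta z)\|_2<\infty$, and $\psi(z)M(\zeta z)$ is in $L^2(\TT)$ as well.
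\end{proof}

\subsection{The functions $f$ and $g$}
Define $2\pi$-periodic functions $\xi$ and $\eta$ by
\[
\xi(t):=\begin{cases}\pi,&\cos t>0,\\0,&\cos t\le0,\end{cases}
\qquad
\eta(t):=\begin{cases}0,&\cos t>0,\\-4\sin t,&\cos t\le0.\end{cases}
\]
Choose real numbers $t_n$ with $\zeta^n\hat F(n)=|\hat F(n)|e^{it_n}$, and define $f$ and $g$ by
\[
\hat f(n):=|\hat F(n)|\,\xi(t_n),\qquad\hat g(n):=\lambda(n)|\hat F(n)|\,\eta(t_n).
\]
Since $\xi\eta\equiv0$, we have $\hat f(n)\hat g(n)=0$ for all $n$.

Write $\xi(t)=2\cos t+\xi_1(t)$ and $\eta(t)=-2\sin t+\eta_1(t)$. Correspondingly $f=f_0+f_1$ and $g=g_0+g_1$, where
\begin{align*}
\hat f_0(n)&=2\Re\bigl(\zeta^n\hat F(n)\bigr),&\hat f_1(n)&=|\hat F(n)|\,\xi_1(t_n),\\
\hat g_0(n)&=2\Re\bigl(\zeta^n\hat G(n)\bigr),&\hat g_1(n)&=\lambda(n)|\hat F(n)|\,\eta_1(t_n).
\end{align*}
In the next two sections we verify conditions (ii)--(iv) of Lemma~\ref{L:criterion}, with $N_m:=q^{m+1}-1$.


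\section{The main terms $f_0$ and $g_0$}\label{S:mainterms}

\begin{lemma}\label{L:mainterms}
We have $f_0\in\cH(b)$ and $g_0\in H^2+\phi H^2$, and
\[
\lim_{m\to\infty}\sum_{n\le N_m}\hat f_0(n)\overline{\hat g_0(n)}=\Lambda_{g_0}(f_0)-2.
\]
\end{lemma}

\begin{proof}
We claim that the series $F(\zeta z)=\sum_jc_jk_{r_j\overline\zeta}(z)$ converges in $\cH(b)$. Let $h$ be the sum of the terms with $J\le j\le J'$, where $J\ge2$. As $\Phi_+(r_j\overline\zeta)=0$ for these $j$, we have $T_{\overline{\Phi_+}}h=0$, and so
\[
\|h\|_{\cH(b)}\le\|h\|_2+\|(\Phi_-+\psi)h\|_2.
\]
By \eqref{E:Fbound}, Lemma~\ref{L:majorant} and dominated convergence, the right-hand side tends to zero as $J\to\infty$, uniformly in $J'$. This proves the claim. Applying $\#$, we deduce that
\begin{equation}\label{E:f0}
f_0=\sum_{j\ge1}\bigl(c_jk_{r_j\overline\zeta}+\overline{c_j}\,k_{r_j\zeta}\bigr),
\end{equation}
with convergence in $\cH(b)$.

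Next, Lemma~\ref{L:G} gives
\[
G(\zeta z)=\phi(z)Q(\zeta z)-(\Phi_-(z)+\psi(z))Q(\zeta z).
\]
The last product lies in $H^1$, and also in $L^2(\TT)$ by Lemma~\ref{L:majorant}, so it lies in $H^2$. Thus $G(\zeta z)\in H^2+\phi H^2$. The same holds for its image under $\#$, and hence for $g_0$.

Since $g_0$ has real coefficients and $g_0(r\overline\zeta)=G(r)+\overline{G(\zeta^2r)}$ for $0<r<1$, we obtain from \eqref{E:f0} and Lemmas~\ref{L:functional} and~\ref{L:lambda} that
\[
\Lambda_{g_0}(f_0)=2\Re\sum_jc_j\overline{g_0(r_j\overline\zeta)}=2+2\Re\sum_jc_jG(\zeta^2r_j).
\]
Let $G_m(z):=\sum_{n\in I_m}\hat G(n)z^n$. By \eqref{E:Abel} and Lemma~\ref{L:G}, we have $|G_m(\zeta^2r_j)|\lesssim\beta_m$. So the double series $\sum_{j,m}c_jG_m(\zeta^2r_j)$ converges absolutely. Summing first over $j$, we get
\[
\Lambda_{g_0}(f_0)=2+2\Re\sum_{m\ge1}\sum_{n\in I_m}\zeta^{2n}\hat F(n)\hat G(n).
\]
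On the other hand, $\hat F(n)\overline{\hat G(n)}$ is purely imaginary, so
\[
\hat f_0(n)\overline{\hat g_0(n)}=2\Re\bigl(\zeta^{2n}\hat F(n)\hat G(n)\bigr).
\]
This vanishes for $n<q$, and the lemma follows.
\end{proof}


\section{The remainders $f_1$ and $g_1$}\label{S:remainders}

\subsection{Expansion in harmonics}
A direct calculation gives $\hat\xi_1(0)=\pi/2$, $\hat\xi_1(\pm1)=0$, $\hat\eta_1(0)=\hat\eta_1(\pm1)=0$, and
\[
\hat\xi_1(k)=\frac{\sin(k\pi/2)}k,\qquad\hat\eta_1(k)=\frac{4ik\cos(k\pi/2)}{\pi(k^2-1)}\qquad(|k|\ge2).
\]
Thus both sequences are $O(1/(1+|k|))$, and:
\begin{itemize}
\item $\hat\xi_1(k)\ne0$ only if $k=0$ or $k$ is odd with $|k|\ge3$;
\item $\hat\eta_1(k)\ne0$ only if $k$ is even and non-zero.
\end{itemize}
For $h=\xi_1$ or $h=\eta_1$, and for all $t$ and all integers $K\ge1$, we have
\begin{equation}\label{E:Gibbs}
\Bigl|h(t)-\sum_{|k|\le K}\hat h(k)e^{ikt}\Bigr|\lesssim\min\Bigl\{1,\frac1{K|\cos t|}\Bigr\}.
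\end{equation}
Indeed, $h$ has bounded variation, so its Fourier sums are uniformly bounded and converge to $h(t)$ when $\cos t\ne0$. The second bound follows by summation by parts, since the non-zero coefficients with $k\ge2$ alternate in sign and decrease in modulus.

For $m\ge1$ and $k\in\ZZ$, define the polynomials
\begin{align*}
X_m&:=\sum_{n\in I_m}\hat f_1(n)z^n,&X_{m,k}&:=\hat\xi_1(k)\sum_{n\in I_m}|\hat F(n)|e^{ikt_n}z^n,\\
Y_m&:=\sum_{n\in I_m}\hat g_1(n)z^n,&Y_{m,k}&:=\hat\eta_1(k)\sum_{n\in I_m}\lambda(n)|\hat F(n)|e^{ikt_n}z^n.
\end{align*}

\begin{lemma}\label{L:harmonics}
For $z\in\TT$, we have
\begin{equation}\label{E:pieces}
|X_{m,k}(z)|\lesssim\frac{\alpha_m}{|1-\zeta^kz|},\qquad|Y_{m,k}(z)|\lesssim\frac{\beta_m}{|1-\zeta^kz|},\qquad\|Y_{m,k}\|_2^2\lesssim\frac{\rho_m}{1+k^2}.
\end{equation}
If $K$ is an integer with $1\le K\le q^{m/3}$, then
\begin{equation}\label{E:truncation}
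\Bigl\|X_m-\sum_{|k|\le K}X_{m,k}\Bigr\|_2^2\lesssim\frac1{\rho_mK},\qquad
\Bigl\|Y_m-\sum_{|k|\le K}Y_{m,k}\Bigr\|_2^2\lesssim\frac{\rho_m}K.
\end{equation}
\end{lemma}

\begin{proof}
Write $e^{it_n}=\zeta^n\chi(n)$, where $\chi:=\hat F/|\hat F|$. By \eqref{E:Fhat}, we have $|\chi(n+1)-\chi(n)|\lesssim q^{-m}$ on $I_m$, so $\var_m(\chi^k)\lesssim1+|k|$. The pointwise bounds in \eqref{E:pieces} now follow from \eqref{E:Abel}. The norm bound holds because $q^m\beta_m^2=\rho_m$.

In view of \eqref{E:Gibbs}, to prove \eqref{E:truncation} it suffices to show that
\begin{equation}\label{E:equi}
\sum_{n\in I_m}\min\Bigl\{1,\frac1{K|\cos t_n|}\Bigr\}^2\lesssim\frac{q^m}K.
\end{equation}
We may suppose that $m$ is large. If $n,n'\in I_m$ and $0<|n-n'|<K$, then \eqref{E:dioph} gives
\[
|e^{it_n}-e^{it_{n'}}|\ge\frac1K-O(Kq^{-m})\ge\frac1{2K}.
\]
So any $K$ consecutive terms of the sum in \eqref{E:equi} contribute $O(\sum_{\nu\ge1}\nu^{-2})=O(1)$. As $I_m$ splits into $O(q^m/K)$ runs of at most $K$ consecutive integers, \eqref{E:equi} follows.
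\end{proof}

\subsection{The function $f_1$}

\begin{lemma}\label{L:f1}
$\sup_{J}\|X_1+\dots+X_J\|_{\cH(b)}<\infty$.
\end{lemma}

\begin{proof}
Let $h:=X_1+\dots+X_J$. All constants below are independent of $J$. By orthogonality, $\|h\|_2^2\lesssim\sum_m1/\rho_m\lesssim1$. We claim that
\begin{equation}\label{E:claim}
\|1_{\Omega_l'}h\|_2^2\lesssim l^{-18}\qquad(l\ge1).
\end{equation}
Granting this, Lemma~\ref{L:majorant} gives $\|\phi h\|_2\lesssim1+\sum_ll^7l^{-9}\lesssim1$, which proves the lemma.

In proving \eqref{E:claim}, we may suppose that $l$ is large. Put $K:=l^{18}$, and write $h=h'+h''$, where
\[
h':=\sum_{\substack{m\le J\\q^m\ge K^3}}\Bigl(X_m-\sum_{|k|\le K}X_{m,k}\Bigr).
\]
The terms of this sum are orthogonal, so $\|h'\|_2^2\lesssim1/K$ by \eqref{E:truncation}.

The function $h''$ is made up of two kinds of terms. First, there are the $X_m$ with $q^m<K^3$. Together they have $O(K^3)$ coefficients, all bounded, so their sum is $O(K^3)$ on $\TT$. Secondly, there are terms $X_{m,k}$ with $|k|\le K$. These vanish when $k\in E_l\cup\{1,-1\}$. For all other such $k$, \eqref{E:separation} gives $|1-\zeta^kz|\ge1/(4K)$ on $\Omega_l'$. By \eqref{E:pieces}, these terms therefore contribute $O(K^2\sum_m\alpha_m)=O(K^2)$ on $\Omega_l'$. Hence
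\[
\|1_{\Omega_l'}h\|_2^2\lesssim\frac1K+K^6l^5q^{-l/2}\lesssim l^{-18},
\]
as claimed.
\end{proof}

\subsection{The function $g_1$}

\begin{lemma}\label{L:g1}
$\sum_m\|Y_m\|_*<\infty$.
\end{lemma}

\begin{proof}
It suffices to treat large $m$. Let $K:=m^4$ and $Y:=\sum_{|k|\le K}Y_{m,k}$. By \eqref{E:truncation} and \eqref{E:rhobounds},
\begin{equation}\label{E:g1a}
\|Y_m-Y\|_*\le\|Y_m-Y\|_2\lesssim m^{-5/4}.
\end{equation}
Since $\Re\psi\ge0$, the function $v:=Y/(1+\psi)$ is in $H^\infty$, and
\[
Y=(1-\Phi_+-\Phi_-)v+\phi v.
\]
Consequently
\begin{equation}\label{E:g1b}
\|Y\|_*\le2\bigl\|(1+|\Phi_+|+|\Phi_-|)v\bigr\|_2.
\end{equation}

In the rest of the proof, $k$ runs over the even integers with $0<|k|\le K$. No other $k$ contributes to $Y$. The arcs $\Delta_k:=\Delta(k,q^{-m/3})$ are pairwise disjoint, by \eqref{E:separation}. Off $\Delta_k$, we have $|Y_{m,k}|\lesssim\rho_m^{1/2}q^{-m/6}$ by \eqref{E:pieces}. Therefore
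\begin{equation}\label{E:g1c}
|Y|\lesssim\sum_k|Y_{m,k}|1_{\Delta_k}+m^5q^{-m/6}\qquad\text{on }\TT.
\end{equation}

Let $z\in\Delta_k$ and $m/4\le l\le m/3$. Then $k\in E_l$ and $|1-\zeta^kz|\le q^{-l}$. The latter implies that $|1-r_l\zeta^kz|\le2q^{-l}$, while $\Re(1-r_l\zeta^kz)\ge q^{-l}$. Hence $\Re p_l(\zeta^kz)\ge1/4$. All the terms of $\psi$ have positive real part, so, a.e.\ on $\Delta_k$,
\[
|1+\psi|\ge\frac{w_k}4\sum_{m/4\le l\le m/3}\rho_l\gtrsim w_km^2.
\]
The last step is the Cauchy--Schwarz inequality, combined with $\sum_l1/\rho_l<\infty$. Also, on $\Delta_k$ we have $|1-\zeta^{\pm1}z|\gtrsim m^{-4}$ by \eqref{E:separation}, so $|\Phi_\pm|\lesssim(\log m)^{3/2}$ by \eqref{E:R} and \eqref{E:rhobounds}.

We insert these estimates in \eqref{E:g1b} and \eqref{E:g1c}. For the error term in \eqref{E:g1c} we use only that $|1+\psi|\ge1$ and $\Phi_\pm\in L^2(\TT)$. The result is
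\[
\|Y\|_*\lesssim(\log m)^{3/2}\Bigl(\sum_k\frac{\rho_m}{k^2w_k^2m^4}\Bigr)^{1/2}+m^5q^{-m/6}\lesssim m^{-5/4}(\log m)^3,
\]
since $\sum_k(\log|k|)^2/|k|\lesssim(\log m)^3$. Together with \eqref{E:g1a}, this proves the lemma.
\end{proof}


\section{Proof of Theorem~\ref{T:main}}\label{S:proofmain}

Let $\phi,f,g$ be as in \S\ref{S:global}. Condition (i) of Lemma~\ref{L:criterion} holds by construction, and conditions (ii), (iii) and (iv) follow from Lemmas~\ref{L:mainterms}, \ref{L:f1} and~\ref{L:g1}. So $f$ belongs to $\cH(b)$ but not to the closed linear span of its partial sums.

If $n\in I_j$, then \eqref{E:phitail} and \eqref{E:rhobounds} give
\[
\sum_{k>n}|\hat\phi(k)|^2\lesssim\rho_{j+1}^2q^{-j-1}\le\omega(q^{-j-1})^2\le\omega(1/n)^2.
\]
After enlarging the constant, this also holds for $1\le n<q$. Now multiply $\phi$ by a small positive number. This only replaces the norm by an equivalent one, and it makes \eqref{E:rate2} hold. The polynomials are dense, and $b$ has real coefficients because $\phi$ does (see \S\ref{S:deBR}). \qed


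\section{Proof of Theorem~\ref{T:converse}}\label{S:converse}

We average de la Vall\'ee Poussin means over many scales, so that the average almost commutes with $T_{\overline\phi}$. The hypothesis gives $\phi\in H^2$ and \eqref{E:rate2}. In this section, implied constants may depend on $\omega$ and $\phi$.

\subsection{The scales}
Put $\omega_l:=\omega(2^{-l})$, so that $\omega_{l+1}\le\omega_l\le2\omega_{l+1}$. The divergence of the integral means that $\sum_l2^{-l/2}/\omega_l=\infty$. In particular $\omega_l\to0$. Let $l_1:=1$, and let $l_{p+1}$ be the least $l>l_p$ with $\omega_l\le\omega_{l_p}/2$. Put
\[
n_p:=2^{l_p}\qquad\text{and}\qquad\sigma_p:=\sqrt{n_p}\,\omega(1/n_p).
\]
For $l_p\le l<l_{p+1}$ we have $\omega_l>\omega_{l_p}/2$, so the sum of $2^{-l/2}/\omega_l$ over these $l$ is $O(1/\sigma_p)$. Hence
\begin{equation}\label{E:Carleman}
\sum_p1/\sigma_p=\infty.
\end{equation}

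\subsection{The commutators}
Define
\[
V_ph:=\frac1{n_p}\sum_{n=n_p}^{2n_p-1}s_n(h)\qquad\text{and}\qquad C_ph:=T_{\overline\phi}V_ph-V_pT_{\overline\phi}h\qquad(h\in H^2).
\]

\begin{lemma}\label{L:commutator}
For all $h,v\in H^2$, we have $\sum_p\sigma_p^{-1}|\langle C_ph,v\rangle|\lesssim\|h\|_2\|v\|_2$.
\end{lemma}

\begin{proof}
Let $x_p$ be the $\ell^2$-norm of $\hat h$ on the interval $(n_p/2,\,2n_{p+1})$. Let $v_0$ be the $\ell^2$-norm of $\hat v$ on $\{0,1\}$ and, for $j\ge1$, let $v_j$ be its $\ell^2$-norm on $[2^j,2^{j+1})$. Set
\[
x_p^*:=\sum_{p'\ge p}2^{p-p'}x_{p'}\qquad\text{and}\qquad y_p:=\sum_{j\le l_p}2^{(j-l_p)/2}v_j.
\]
Each integer lies in at most three of the intervals $(n_p/2,2n_{p+1})$. By Young's inequality, $\sum_p(x_p^*)^2\lesssim\|h\|_2^2$ and $\sum_py_p^2\lesssim\|v\|_2^2$. So it is enough to prove that
\begin{equation}\label{E:commutator}
|\langle C_ph,v\rangle|\lesssim\sigma_px_p^*y_p.
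\end{equation}

Write $N:=n_p$. The operator $V_p$ multiplies the $n$-th coefficient by $\mu(n)$, where $\mu$ equals $1$ on $[0,N]$, vanishes on $[2N,\infty)$, and is linear in between. Thus
\[
|\langle C_ph,v\rangle|\le\sum_{m<2N}\sum_{k\ge1}|\hat\phi(k)|\,|\mu(m+k)-\mu(m)|\,|\hat h(m+k)|\,|\hat v(m)|.
\]

Consider first the terms with $k\le N/2$. They vanish unless $N/2<m<2N$ and $N<m+k<3N$, and we have $|\mu(m+k)-\mu(m)|\le k/N$. By Cauchy--Schwarz in $m$, their sum is at most a constant times $x_py_pN^{-1}\sum_{k\le N}k|\hat\phi(k)|$. Using \eqref{E:rate2} on dyadic blocks, and the inequality $\omega_j\le2^{l_p-j}\omega_{l_p}$, we get
\[
\sum_{k\le N}k|\hat\phi(k)|\lesssim\sum_{j\le l_p}2^{3j/2}\omega_j\lesssim N^{3/2}\omega_{l_p}=N\sigma_p.
\]
So these terms satisfy the bound in \eqref{E:commutator}.

Now group the remaining terms according to the index $p'\ge p$ for which $n_{p'}/2<k\le n_{p'+1}/2$. For such $k$, and for $m<2N$, we have $n_{p'}/2<m+k<2n_{p'+1}$. By Cauchy--Schwarz and \eqref{E:rate2}, for each $m<2N$,
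\[
\sum_{k>N/2}|\hat\phi(k)||\hat h(m+k)|\le\sum_{p'\ge p}\omega(2/n_{p'})x_{p'}\le2\omega(1/N)\,x_p^*.
\]
Finally $\sum_{m<2N}|\hat v(m)|\lesssim\sqrt N\,y_p$. This completes the proof of \eqref{E:commutator}.
\end{proof}

\subsection{The summability method}
By \eqref{E:Carleman}, for each $n\ge1$ we can choose $n'\ge n$ such that $L_n:=\sum_{p=n}^{n'}1/\sigma_p\ge n$. Set
\[
S_n:=\frac1{L_n}\sum_{p=n}^{n'}\frac{V_p}{\sigma_p}.
\]
This is a finite convex combination of partial-sum operators, and it depends only on $\omega$. It multiplies Taylor coefficients by numbers in $[0,1]$, and the multiplier of each fixed coefficient is $1$ for large $n$. Hence $S_nu\to u$ in $H^2$ for every $u\in H^2$. By Lemma~\ref{L:commutator},
\[
\|T_{\overline\phi}S_nh-S_nT_{\overline\phi}h\|_2\lesssim\|h\|_2/n\qquad(h\in H^2).
\]
If $h\in\cH(b)$, then $T_{\overline\phi}h\in H^2$, and Theorem~\ref{T:formula} gives
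\[
\|S_nh-h\|_{\cH(b)}\le\|S_nh-h\|_2+\|S_nT_{\overline\phi}h-T_{\overline\phi}h\|_2+O(\|h\|_2/n).
\]
The right-hand side tends to zero, and the theorem is proved. \qed


\section{Proofs of Corollaries~\ref{C:smooth} and~\ref{C:explicit}}\label{S:corollaries}

\begin{proof}[Proof of Corollary~\ref{C:smooth}]
Suppose that \eqref{E:integral} holds, and let $\phi$ be as in \S\ref{S:global}. For $q^{-j-1}<|\theta|\le q^{-j}$, the estimates \eqref{E:phitail} and \eqref{E:rhobounds} give
\begin{align*}
\|\phi(e^{i\theta}z)-\phi(z)\|_2^2
&\lesssim q^{-2j}+\sum_{m\ge1}\min\{1,q^{2(m-j)}\}\rho_m^2q^{-m}\\
&\lesssim\rho_{j+1}^2q^{-j-1}\le\omega(|\theta|)^2.
\end{align*}
Conversely, suppose that $\phi$ satisfies the stated smoothness condition. For $k>n$, the mean of $|e^{ik\theta}-1|^2$ over $0\le\theta\le1/n$ is at least $2(1-\sin1)$. So \eqref{E:rate2} holds with a multiple of $\omega$ in place of $\omega$. If the integral in \eqref{E:integral} diverges, then $\cH(b)$ is not pathological, by Theorem~\ref{T:converse}.
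\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:explicit}]
Let $q$ be as in Lemma~\ref{L:lambda}, and take $\rho_j:=(j+2\sigma)^\sigma$. The first condition in \eqref{E:rho} holds, and $R(z):=(\log(e/(1-z)))^\sigma$ satisfies \eqref{E:R}. So $\phi$ is a function $\Phi$ of the kind considered in Lemma~\ref{L:Phi}, and
\[
\sum_{k>n}|\hat\phi(k)|^2=O\bigl((\log n)^{2\sigma}/n\bigr).
\]
If $\sigma\le1$, then Theorem~\ref{T:converse} applies to a multiple of $\omega(t)=\sqrt t\log(e^2/t)$.

Let $\sigma>1$. Then both conditions in \eqref{E:rho} hold, so we may form $F$ and $G$ as in \S\ref{S:local}. The series $F=\sum_jc_jk_{r_j}$ converges in $H^2$, by \eqref{E:Fbound} and \eqref{E:M}. All its terms but the first are annihilated by $T_{\overline\phi}$, so it converges in $\cH(b)$. Also $G\in\phi H^2$, by Lemma~\ref{L:G}. Hence $\Lambda_G(F)=\sum_jc_j\overline{G(r_j)}=1$, and likewise $\Lambda_{G^\#}(F^\#)=1$. However, for every $k$,
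\[
\Lambda_G(s_k(F))+\Lambda_{G^\#}(s_k(F^\#))=2\Re\sum_{n\le k}\hat F(n)\overline{\hat G(n)}=0.
\]
If $(a_{nk})$ were a convergent summability method, we could multiply this identity by $a_{nk}$, sum over $k$, and let $n\to\infty$, to obtain $2=0$. So no such method exists.
\end{proof}


\end{document}
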